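\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ab}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Kb}{{\mathbf K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Nis}{{\rm Nis}}
\newcommand{\Zar}{{\rm Zar}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fib}{fib}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{quest}[theor]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[theor]{Remark}
\title{Homotopy invariance of $K$-cohomology\\ for regular schemes}
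\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the cohomology of the sheaves of $K$-groups on regular schemes of mixed characteristic, where the Gersten complex is now known not to be a resolution. We prove that on every regular Noetherian scheme of finite dimension the Nisnevich $K$-cohomology is homotopy invariant modulo torsion. The Gersten resolution is replaced by a rigidity theorem for classes that are locally trivial outside of a fibre of positive characteristic. The torsion cannot be removed: with integral coefficients homotopy invariance fails in every degree and every weight $n\ge4$. We also show that in the Zariski topology the $K$-cohomology of regular schemes has neither direct images for finite \'etale morphisms nor a projective bundle formula, even rationally.
\end{abstract}

\tableofcontents

\section{Introduction}

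S.\,Bloch \cite{Blo} and D.\,Quillen \cite{Q} identified the Chow group $CH^n(X)$ of a smooth variety with $H^n(X,\K_n)$, where $\K_n$ is the sheaf of $K$-groups. The groups $H^i(X,\K_n)$, called {\it $K$-cohomology}, make sense for any scheme, and their products and pull-backs require no moving lemma. This makes them a natural candidate for an intersection theory on regular arithmetic schemes. The adelic complex of S.\,Gorchinskiy \cite{Gor} carries products and pull-backs already on cochains, and it is also defined for any scheme.

The other properties expected of a cohomology theory are homotopy invariance, the projective bundle formula, and the existence of direct images. Over a field they were established by C.\,Sherman \cite{She} and H.\,Gillet \cite{Gil} by means of the Gersten resolution. This resolution exists for regular schemes over a field \cite{Q}, \cite{Pan}, and Gersten's conjecture predicted it for all regular schemes. For smooth schemes over a discrete valuation ring, the conjecture reduces to the case of discrete valuation rings \cite{GL}. For $K_2$, exactness in the first two terms is proved in \cite{Li}. In general, however, the conjecture is false. N.\,Feld \cite{Fel} found a counterexample with finite coefficients, and integral counterexamples are given in \cite{OAI1}, \cite{OAI2}.

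Thus one has to ask which properties of $K$-cohomology survive on regular schemes. Our main result is that homotopy invariance does, modulo torsion and in the Nisnevich topology. For regular schemes over a field the Zariski and Nisnevich $K$-cohomology agree, so this extends the rational form of Sherman's theorem.

\begin{theor}\label{main}
Let $X$ be any regular Noetherian separated scheme of finite dimension. Then for all $i$ and $n$ the pull-back
$$
H^i_{\Nis}(X,\K_n)\otimes\Q\longrightarrow H^i_{\Nis}(X\times\Ab^1,\K_n)\otimes\Q
$$
is an isomorphism.
\end{theor}

There is no assumption on ramification, residue fields, or excellence. The theorem does not follow formally from the homotopy invariance of $K$-groups. Over a perfect field such an implication is a theorem of V.\,Voevodsky \cite{Voe}, and versions over one-dimensional bases are studied in \cite{DKO}. Over bases of dimension at least two, J.\,Ayoub \cite{Ayo} showed that the homotopy sheaves of a homotopy invariant theory need not have homotopy invariant cohomology. The next result shows that with integral coefficients this happens for $K$-theory itself.

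\begin{theor}\label{torsion}
Let $p$ be a prime, and let $i\ge0$, $n\ge4$, $e\ge0$. There is a regular scheme $X$, essentially of finite type over $\Z$, such that the cokernel of
$$
H^i(X,\K_n)\longrightarrow H^i(X\times\Ab^1,\K_n)
$$
is not killed by $p^e$, both in the Zariski and in the Nisnevich topology. For $i=0$ one can take $X$ local of dimension two.
\end{theor}

In particular, the diagonal groups $H^n(X,\K_n)$ are not homotopy invariant, unlike Chow groups. The proof of Theorem~\ref{main} uses traces for finite flat morphisms. These exist in the Nisnevich topology, but not in the Zariski topology.

\begin{theor}\label{zariski}
For each prime $p$ there are a regular local scheme $X$ of dimension three with residue characteristic $p$ and an \'etale double cover $\pi:X'\to X$ with involution $\iota$ such that:
\begin{itemize}
\item[(i)] there is no map $\pi_*:H^0_{\Zar}(X',\K_3)_\Q\to H^0_{\Zar}(X,\K_3)_\Q$ with $\pi^*\pi_*=1+\iota$;
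\item[(ii)] for at least one of the schemes $T=X$, $T=X'$, the map
$$
H^1_{\Zar}(T,\K_4)_\Q\oplus H^0_{\Zar}(T,\K_3)_\Q\to H^1_{\Zar}(\P^1_T,\K_4)_\Q,\qquad (a,b)\mapsto a+c_1(\OO(1))\cdot b,
$$
is not an isomorphism.
\end{itemize}
\end{theor}

It is remarked in \cite{Gor} that adelic complexes do not seem to admit direct images. For regular arithmetic schemes, part (i) gives an obstruction already in cohomology (Corollary~\ref{adeles}).

Here is the idea of the proof of Theorem~\ref{main}. By induction on the dimension of a regular local ring $A$, the problem reduces to certain sheaves on smooth $A$-schemes that are supported on the closed fibre. A priori their sections depend on a henselian neighbourhood of this fibre. We show that rationally they depend only on the fibre itself, so that Voevodsky's theorem over the residue field applies. The reason is that the trace of a class over a divisor $\{s=0\}$ does not change when we add to $s$ a function vanishing on a support of the class. A class that is locally trivial off the closed fibre has several supports, whose intersection is that fibre, and we use them one after another.

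Comparing sections of a relative curve through traces is the method of the rigidity theorems of A.\,Suslin \cite{Sus} and O.\,Gabber \cite{Gab}. Those theorems concern torsion coefficients, and here local triviality takes the place of the torsion hypothesis. Our counterexamples start from classes in the Gersten kernel. We claim no novelty for the existence of such classes. We do not settle Gersten's conjecture for discrete valuation rings, and we do not know whether Theorem~\ref{main} holds in the Zariski topology.

The text is arranged as follows. Section~\ref{sec-gen} recalls the results we use and introduces a modification of $K$-theory along the closed fibre. Rigidity is proved in Section~\ref{sec-rigid}. In Section~\ref{sec-descent} we descend the resulting sheaves to the residue field, and in Section~\ref{sec-main} we deduce Theorem~\ref{main}. Sections~\ref{sec-torsion} and~\ref{sec-zariski} contain the proofs of Theorems~\ref{torsion} and~\ref{zariski}; they are independent of Section~\ref{sec-inv}.

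\section{Generalities on $K$-sheaves}\label{sec-gen}

\subsection{Notation and known results}

All schemes are Noetherian, separated, and of finite dimension. A presheaf $P$ of groups or of spectra is {\it homotopy invariant} on a class of schemes if $P(T)\to P(T\times\Ab^1)$ is an isomorphism for all $T$ in the class. For a presheaf of groups on smooth schemes over a base, it is equivalent to require that the sections $0$ and $1$ induce the same map $P(T\times\Ab^1)\to P(T)$ for all $T$.

A {\it pretheory} over a field $k$ is an abelian presheaf $P$ on smooth $k$-schemes that takes disjoint unions to direct sums and has the following extra structure. For each smooth relative curve $C\to Y$ over a smooth $k$-scheme and each effective Cartier divisor $Z\subset C$ that is finite over $Y$, there is a homomorphism $\phi_Z:P(C)\to P(Y)$. It is additive in $Z$, commutes with base change in $Y$, and is the pull-back when $Z$ is a section.

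\begin{theor}[{\cite[Definition 3.1, Theorem 5.6]{Voe}}]\label{voev}
Let $P$ be a homotopy invariant pretheory over a perfect field $k$. Then the presheaves $H^i_{\Nis}(-,P_{\Nis})$ are homotopy invariant on smooth $k$-schemes.
\end{theor}

Let $(A,\m)$ be a local ring with residue field $k$, and put $U=\Spec A\setminus\{\m\}$. For an $A$-scheme $V$ we write $V_k$ and $V_U$ for its base changes. If $V$ is affine, a {\it neighbourhood} of $V$ is an affine \'etale morphism $V'\to V$ such that $V'_k\to V_k$ is an isomorphism.

\begin{lemma}\label{lift}
Let $V$ be an affine $A$-scheme.
\begin{itemize}
\item[(i)] An affine smooth (respectively \'etale, syntomic) $V_k$-scheme lifts to an affine smooth (respectively \'etale, syntomic) $V$-scheme.
\item[(ii)] If $V_1\to V$ is affine and smooth, then a section over $V_k$ extends to a section over a neighbourhood of $V$.
\item[(iii)] Let $Z\to V$ be affine of finite type with $Z_k\to V_k$ finite. After replacing $V$ by a neighbourhood, $Z$ has an open subscheme that contains $Z_k$ and is finite over $V$.
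\end{itemize}
\end{lemma}
\begin{proof}
For (i) and (ii) see \cite[Tags 07M8, 04D1, 07M7]{St}. For (iii), the quasi-finite locus $Z'$ of $Z$ contains $Z_k$, and by Zariski's main theorem it is open in a finite $V$-scheme $\overline Z$. Then $Z_k$ is open and closed in $\overline Z_k$. The corresponding idempotent lifts over the henselization of $(V,V_k)$, hence over a neighbourhood. So we may assume that $\overline Z_k=Z_k$. Now the image of $\overline Z\setminus Z'$ in $V$ is closed and misses $V_k$, and we shrink $V$ to avoid it.
\end{proof}

\subsection{A modification of $K$-theory}\label{sec-mod}

Let $\Kb$ be non-connective $K$-theory tensored with $\Q$. It is a Nisnevich sheaf of spectra and commutes with filtered colimits of rings \cite{TT}. Its homotopy sheaves are $\K_r\otimes\Q$. We write $\tau_{<n}$ and $\tau_{\ge n}$ for the truncations of Nisnevich sheaves of spectra. Fix $n$, and for an $A$-scheme $T$ put
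$$
G(T)=\fib\bigl(\Kb(T)\to(\tau_{<n}\Kb)(T_U)\bigr).
$$
This is again a Nisnevich sheaf. Its value on a cofiltered limit with affine \'etale transition maps is the colimit of the values.

\begin{lemma}\label{G}
\hspace{0cm}
\begin{itemize}
\item[(i)] We have $\tau_{\ge n}G=\tau_{\ge n}\Kb$. For $m<n$, the $m$-th homotopy sheaf of $G$ vanishes on all $U$-schemes.
\item[(ii)] A finite flat morphism $\varphi:Z\to T$ has a trace $\tr_{Z/T}:\pi_mG(Z)\to\pi_mG(T)$. Traces are compatible with composition, base change, and disjoint unions. If $\varphi_*\OO_Z$ is free of rank $e$, then $\tr_{Z/T}\circ\varphi^*=e$.
\item[(iii)] Suppose that $Z=\Spec B/(s_1s_2)$, where $s_1$ is a non-zero-divisor in $B$, and that $Z$ and $Z_j=\Spec B/(s_j)$ are finite and flat over $T$. Then
$$
\tr_{Z/T}(\zeta)=\tr_{Z_1/T}(\zeta|_{Z_1})+\tr_{Z_2/T}(\zeta|_{Z_2}).
$$
\end{itemize}
\end{lemma}
\begin{proof}
Let $j:T_U\to T$ be the open embedding. For a sheaf of spectra $E$ on the small Nisnevich site of $T$, put $E^\flat=\fib(E\to j_*\tau_{<n}j^*E)$. Then $G=\Kb^\flat$ on this site. The sheaf $j_*\tau_{<n}j^*E$ has no homotopy in degrees $\ge n$, and $j^*E^\flat=\tau_{\ge n}j^*E$. This gives (i).

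The direct image of perfect complexes defines a morphism of sheaves $\varphi_*\Kb_Z\to\Kb_T$. The identities in (ii) and (iii) hold for these morphisms of sheaves. For (iii), one tensors a perfect complex on $Z$ with the sequence $0\to B/(s_2)\to B/(s_1s_2)\to B/(s_1)\to0$ and applies the additivity theorem. Direct images under finite morphisms are exact in the Nisnevich topology, so $(\varphi_*E)^\flat=\varphi_*(E^\flat)$. The operation $E\mapsto E^\flat$ is functorial and compatible with pull-back maps. Hence the traces and the identities pass to $G$.
\end{proof}

\section{Homotopy invariance modulo torsion}\label{sec-inv}

In this section all cohomology is Nisnevich cohomology. In Sections~\ref{sec-rigid} and~\ref{sec-descent} we assume that $A$ is a regular local ring, that $k$ is perfect of characteristic $p>0$, and that
$$
\mbox{all }H^i(-,\K_r)\otimes\Q\mbox{ are homotopy invariant on smooth $U$-schemes.}\eqno(*)
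$$
On a regular scheme, $\Kb$ is homotopy invariant and $\tau_{<n}\Kb$ has finitely many non-zero homotopy sheaves. Therefore $(*)$ implies that $G$ is homotopy invariant on smooth $A$-schemes.

Fix $m<n$. Let $F$ be the presheaf $\pi_mG$ and let $\LL$ be the associated sheaf. By Lemma~\ref{G}(i), every class in $F(T)$ is Nisnevich locally zero on $T_U$.

\subsection{Rigidity}\label{sec-rigid}

A {\it test scheme} is the henselization $W=\Spec R$ of a smooth $A$-scheme $V$ at a point of $V_k$. Passing to the limit, we get $F(W\times\Ab^1)=F(W)$.

Let $C$ be a smooth curve over a test scheme $W$, and let $c$ be a closed point of the fibre of $C$ over the closed point of $W$. Call $s\in\OO_{C,c}$ {\it admissible} if it is a non-zero-divisor modulo the maximal ideal of $R$. Since $R$ is henselian, $Z_s=\Spec\OO_{C,c}/(s)$ is then finite and flat over $W$. For $\xi\in F(C)$ put
$$
\langle\xi,s\rangle=\tr_{Z_s/W}(\xi|_{Z_s})\in F(W).
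$$
By Lemma~\ref{G}(iii), we have $\langle\xi,ss'\rangle=\langle\xi,s\rangle+\langle\xi,s'\rangle$.

\begin{prop}\label{rigid}
If $s,s'$ are admissible and $s\equiv s'\pmod{\m\OO_{C,c}}$, then $\langle\xi,s\rangle=\langle\xi,s'\rangle$.
\end{prop}
\begin{proof}
{\it Step 1.} We first make $\xi$ Zariski locally zero over $U$. After shrinking $C$ around $c$, we may assume that it is standard \'etale over $\Ab^1_W$. Thus $C=\Spec B_0[1/h]$ with $B_0$ finite and free over $R[x]$.

The class $\xi$ vanishes on the members of a finite \'etale covering of $C_U$. We may take them standard \'etale over $B_0$, so that they are open in schemes $\Spec B_0[u]/(f_\alpha)$ with $f_\alpha$ monic. Let $B$ be a finite free $B_0$-algebra, of rank $e\ge1$, in which all $f_\alpha$ split into linear factors. Put $C'=\Spec B[1/h]$. The roots of the $f_\alpha$ give sections of the covering Zariski locally on $C'_U$. Hence there are $g_1,\ldots,g_r\in\m B$ such that the open sets $\{g_j\ne0\}\subset C'$ cover $C'_U$ and $\xi$ vanishes on each of them. It follows that for some $N$,
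\begin{equation}\label{ideal}
\m^N B[1/h]\subset(g_1,\ldots,g_r)B[1/h].
\end{equation}

Let $\Lambda=\OO_{C,c}\otimes_{B_0}B$ be the semilocal ring of $C'$ at the points over $c$. Define admissible elements $a\in\Lambda$ as above. The scheme $Z'_a=\Spec\Lambda/(a)$ is finite and flat over $W$. If $a\in B$, then $Z'_a$ is open and closed in $\Spec B/(a)$, because $R$ is henselian. Put $[a]=\tr_{Z'_a/W}(\xi)$. For admissible $a\in\OO_{C,c}$, Lemma~\ref{G}(ii) gives $[a]=e\langle\xi,a\rangle$.

{\it Step 2.} Let $g$ be one of the $g_j$. We claim that $[a]=[a']$ whenever $a,a'\in\Lambda$ are admissible and $a'-a\in g\Lambda$.

Multiplying both elements by a unit of $\Lambda$, we may assume that $a\in B$ and $a'-a\in gB$. Choose a monic polynomial $\mu\in R[x]$ of positive degree that lies in $aa'\,{\rm rad}(\Lambda)$. For example, multiply a monic equation of $x$ in $\Lambda/(aa')$ by a monic polynomial vanishing at $c$. Adding $\mu^M$ to both $a$ and $a'$ changes neither their difference nor the ideals $a\Lambda$, $a'\Lambda$. After doing so with $M$ large, we may assume that the norm of
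$$
a_t=a+t(a'-a)
$$
from $B[t]$ to $R[t][x]$ is monic in $x$. Then $H=\Spec B[t]/(a_t)$ is finite over $W\times\Ab^1=\Spec R[t]$. It is also flat, since $a_t$ is a non-zero-divisor in each fibre.

The intersection of $H$ with $\{g=0\}$ equals $\Spec B/(a,g)\times\Ab^1$. Its subscheme
$$
\Sigma=\Spec\Lambda/(a,g)\times\Ab^1=\Spec\Lambda/(a',g)\times\Ab^1
$$
is open and closed in it, and lies in $C'\times\Ab^1$. Let $H^\circ\subset H$ be the open subset obtained from $H\cap(C'\times\Ab^1)$ by removing the rest of $\{g=0\}$. The pull-back of $\xi$ to $H^\circ$ vanishes on $H^\circ\setminus\Sigma$. By the Mayer--Vietoris sequence, there is $\zeta\in F(H)$ that equals $\xi$ on $H^\circ$ and zero on $H\setminus\Sigma$.

The fibre of $H$ at $t=0$ is the disjoint union of $Z'_a\subset H^\circ$ and a subscheme of $H\setminus\Sigma$. The same holds at $t=1$ with $Z'_{a'}$. Thus the class $\tr(\zeta)\in F(W\times\Ab^1)$ has values $[a]$ and $[a']$ at $t=0$ and $t=1$. These are equal by homotopy invariance.

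{\it Step 3.} Since $p\in\m$, we have $s^q\equiv(s')^q$ modulo $\m^N$ for a sufficiently large power $q$ of $p$. By \eqref{ideal}, we can write $(s')^q-s^q=b_1g_1+\ldots+b_rg_r$ in $\Lambda$. All elements $s^q+b_1g_1+\ldots+b_jg_j$ are congruent modulo $\m$, hence admissible. Applying Step 2 $r$ times, we get $[s^q]=[(s')^q]$, that is, $eq\langle\xi,s\rangle=eq\langle\xi,s'\rangle$. This suffices, as $F(W)$ is a $\Q$-vector space.
\end{proof}

\begin{corol}\label{maps}
Two morphisms $V'\to V$ of smooth $A$-schemes that agree on $V'_k$ induce the same map $\LL(V)\to\LL(V')$.
\end{corol}
\begin{proof}
It is enough to compare germs at the points of $V'_k$. So let $a,b:W\to V$ be morphisms from a test scheme that agree on $W_k$. Replacing $V$ by a Nisnevich neighbourhood of the image of the closed point, we may assume that the given section of $\LL$ comes from $F(V)$.

Regard $a,b$ as sections of $V\times_AW$, and choose \'etale coordinates at their common closed point. As $W$ is henselian, sections through this point correspond bijectively to sections of the affine space through its image. We can therefore pass from $a$ to $b$ by changing one coordinate at a time by an element of $\m R$. Two consecutive sections lie on a smooth curve over $W$ and have equations $x-\alpha$, $x-\alpha'$ on it, with $\alpha\equiv\alpha'$ modulo $\m R$. Now apply Proposition~\ref{rigid}.
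\end{proof}

\subsection{Descent to the residue field}\label{sec-descent}

Let $V$ be a smooth $A$-scheme. Since $\LL$ vanishes on $V_U$, its restriction to the small site of $V$ is the direct image of a sheaf on $V_k$. In particular, for affine $V$ the group $\LL(V)$ does not change when $V$ is replaced by a neighbourhood.

For a smooth affine $k$-scheme $Y$, choose a smooth affine lift $V$ and put $\overline\LL(Y)=\LL(V)$. By Lemma~\ref{lift}(ii), a morphism $Y'\to Y$ lifts after passing to a neighbourhood of the lift of $Y'$. By Corollary~\ref{maps}, the resulting map $\overline\LL(Y)\to\overline\LL(Y')$ is independent of all choices. Hence $\overline\LL$ is a presheaf on smooth affine $k$-schemes. It is a Nisnevich sheaf, since affine \'etale morphisms lift. So it extends to a sheaf on all smooth $k$-schemes, and
\begin{equation}\label{coh}
H^i(V,\LL)=H^i(V_k,\overline\LL)
\end{equation}
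for every smooth $A$-scheme $V$.

We define a subpresheaf $P\subset\overline\LL$. For affine $Y$ with lift $V$, let $P(Y)$ be the union of the images of $F(V')$, where $V'$ runs over the neighbourhoods of $V$. By Lemma~\ref{lift}(ii), this subgroup is independent of $V$ and is preserved by pull-backs. For general $Y$, let $P(Y)$ consist of the sections whose pull-back to every smooth affine $k$-scheme $Y'\to Y$ lies in $P(Y')$. Every germ of $\LL$ comes from $F$, so $P_{\Nis}=\overline\LL$.

\begin{prop}\label{pretheory}
The presheaf $P$ is a pretheory over $k$.
\end{prop}
\begin{proof}
Clearly $P$ takes disjoint unions to direct sums. Let $C\to Y$ be a smooth curve, let $Z\subset C$ be an effective Cartier divisor finite over $Y$, and let $\lambda\in P(C)$. Suppose first that $Y$ is affine, with lift $V$.

By the Jouanolou--Thomason lemma \cite[Proposition 4.4]{Wei}, there is a torsor $C_1\to C$ under a vector bundle with $C_1$ affine. It has a section over the affine scheme $Z$. Choose an affine lift $V_1$ of $C_1$, smooth over $V$, and a class $\xi\in F(V_1)$ representing the pull-back of $\lambda$. The morphism $Z\to Y$ is syntomic. By Lemma~\ref{lift}, after replacing $V$ by a neighbourhood, it lifts to a finite flat morphism $\widetilde Z\to V$, and the section lifts to a $V$-morphism $\widetilde Z\to V_1$. Define $\phi_Z(\lambda)\in P(Y)$ as the image of $\tr_{\widetilde Z/V}(\xi|_{\widetilde Z})$.

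Let us compute its germ at a point $y\in Y$. Let $W$ be the henselization of $V$ at $y$. The scheme $\widetilde Z\times_VW$ is a disjoint union of local schemes $\widetilde Z_z$, indexed by the points $z\in Z$ over $y$. For each $z$ fix, independently of the choices above, a smooth curve $\widetilde C$ over $W$ lifting a Nisnevich neighbourhood of $z$ in $C\times_YW_k$, and a class $\xi_z\in F(\widetilde C)$ representing the germ of $\lambda$.

The morphism $C_1\to C$ lifts to a $W$-morphism from the henselization of $V_1$ at $z$ to $\widetilde C$. By the definition of pull-backs in $\overline\LL$, it takes $\xi_z$ to the germ of $\xi$. The composition $\widetilde Z_z\to\widetilde C$ is a closed embedding by Nakayama's lemma. By flatness, its ideal at $z$ is generated by a lift $s_z$ of a local equation of $Z$. Hence the germ of $\phi_Z(\lambda)$ at $y$ equals
$$
\sum_z\langle\xi_z,s_z\rangle.
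$$
By Proposition~\ref{rigid}, this sum does not depend on the lifts $s_z$. Therefore $\phi_Z(\lambda)$ is independent of all choices and is additive in $Z$.

All choices can be pulled back along a lift of a morphism $Y'\to Y$, so $\phi_Z$ commutes with base change. Hence the maps $\phi_Z$ glue for non-affine $Y$ and take values in $P(Y)$. If $Z$ is a section, then $\phi_Z$ is the pull-back by construction.
\end{proof}

The homotopy invariance of $P$ is not immediate, because a section of $P$ on $Y\times\Ab^1$ is represented only on a neighbourhood of $V\times\Ab^1$. We compactify this neighbourhood and use the fact, familiar from \cite{Kee}, that in characteristic $p$ functions descend along finite radicial morphisms after raising to a power of $p$.

\begin{prop}\label{invariance}
The presheaf $P$ is homotopy invariant.
\end{prop}
\begin{proof}
We compare the germs of the values at $0$ and $1$. Thus we are given a test scheme $W=\Spec R$, a neighbourhood $T$ of $\Spec R[x]$, and a class $\xi\in F(T)$. The sections $x=0$ and $x=1$ lift to sections $a_0,a_1$ of $T$, and we must show that $a_0^*\xi=a_1^*\xi$.

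{\it Step 1.} By Zariski's main theorem, $T$ is open in a scheme $\overline T$ that is finite over $\P^1_W$. Put $E=\overline T\setminus T$ and $D=a_0(W)$. Then $D$ is an affine effective Cartier divisor on $\overline T$. Hence the maps
$$
H^1(\overline T,\OO((r-1)D))\to H^1(\overline T,\OO(rD))
$$
are surjective. These are finitely generated $R$-modules, so the maps are bijective for large $r$. For such $r$, the bundle $\OO(rD)$ has a section with no zeros on $D$. Together with the canonical section it defines a morphism $h:\overline T\to\P^1_W$ with $h^{-1}(\Ab^1_W)=\overline T\setminus D$. Put $B=\Gamma(\overline T\setminus D,\OO)$. By Stein factorization,
$$
\rho:\overline T\setminus D\to\Spec B
$$
is proper with geometrically connected fibres. The fibres of $T$ over the points of $W_k$ are affine lines, and $h$ is non-constant on them. Thus $h$ is quasi-finite at the points of $T_k$. Consequently, a geometric fibre of $\rho$ that meets $T_k$ is a single point.

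{\it Step 2.} We construct $f\in B$ such that $f=1$ on $E$ and $f=((x-1)/x)^q$ on $T_k\setminus D$ for some power $q$ of $p$.

Let $L$ be the closure of $T_k$ in $\overline T$, and put $S=E\cup(L\setminus D)$, all with the reduced structure. Since $T_k$ is closed in the preimage of $\Ab^1_W=\Spec R[x]$, the intersection $L\cap E$ lies over $x=\infty$. So for a large power $q$ of $p$, the function $x^{-q}$ on $L\setminus D$ vanishes on the scheme $L\cap E$. It extends by zero to a regular function $u$ on $S$, and $pu=0$.

Let $B_1$ be the image of $B$ in the finite $B$-algebra $\Gamma(S,\OO)$. By Step 1, $u$ takes equal values at any two geometric points of $S$ with the same image under $\rho$. As $S\to\Spec B_1[u]$ is surjective, the finite morphism $\Spec B_1[u]\to\Spec B_1$ is universally injective. A universal homeomorphism in characteristic $p$ induces an isomorphism of perfections \cite[Lemma 3.8]{BS}. Apply this to the inclusion of the image of $B_1$ in $B_1[u]/(p)$. For some power $q'$ of $p$ we obtain
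$$
u^{q'}\in B_1+pB_1[u]=B_1 .
$$
Replace $q$ by $qq'$. Then $u\in B_1$, and we take for $f$ any preimage of $1-u$ in $B$.

{\it Step 3.} For large $N\ge q$, regard $1$ and $f$ as sections of $\OO(ND)$. Let $H\subset\overline T\times\Ab^1$ be the zero scheme of the section $(1-t)+tf$. It does not meet $E\times\Ab^1$. Thus it is both affine and proper over $W\times\Ab^1$, hence finite. It is also flat, being locally given by one equation in a smooth relative curve. By homotopy invariance of $F$, the traces of $\xi$ over the fibres $H_0$ and $H_1$ at $t=0$ and $t=1$ are equal.

We have $H_0=ND$. Modulo $\m$, the divisor $H_1$ equals $q\,a_1(W)+(N-q)D$. Proposition~\ref{rigid} now gives
$$
N\,a_0^*\xi=q\,a_1^*\xi+(N-q)\,a_0^*\xi,
$$
and so $a_0^*\xi=a_1^*\xi$.
\end{proof}

Combining Theorem~\ref{voev}, Propositions~\ref{pretheory} and~\ref{invariance}, and formula \eqref{coh}, we get the following.

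\begin{corol}\label{strict}
The presheaves $H^i(-,\LL)$ are homotopy invariant on smooth $A$-schemes.
\end{corol}

\subsection{Main theorem}\label{sec-main}

\begin{proof}[Proof of Theorem~\ref{main}]
Call a regular scheme $S$ {\it good} if all $H^i(-,\K_n)\otimes\Q$ are homotopy invariant on smooth $S$-schemes. This means that $\K_n\otimes\Q\to R\,{\rm pr}_*(\K_n\otimes\Q)$ is a quasiisomorphism for each projection ${\rm pr}:V\times\Ab^1\to V$ with $V$ smooth over $S$. It can be checked on stalks, so $S$ is good if all its local rings are good. We prove by induction on $\dim A$ that every regular local ring $A$ is good.

Suppose that $k$ has characteristic zero. By Popescu's theorem \cite{Pop}, $A$ is a filtered colimit of smooth $\Q$-algebras. Since $K$-cohomology commutes with such colimits, the assertion follows from the known case of smooth varieties.

Suppose that $k$ is perfect of characteristic $p$. The local rings of $U$ have smaller dimension, so $(*)$ holds. Fix $n$ and consider the sheaf $G$ from Section~\ref{sec-mod}. It is homotopy invariant on smooth $A$-schemes. On each such scheme, $\tau_{<n}G$ has only finitely many non-zero homotopy sheaves, because the cohomological dimension is finite. By Corollary~\ref{strict}, $\tau_{<n}G$ is homotopy invariant. Hence so is $\tau_{\ge n}G=\tau_{\ge n}\Kb$. This holds for all $n$, and the cofibre of $\tau_{\ge n+1}\Kb\to\tau_{\ge n}\Kb$ computes the cohomology of $\K_n\otimes\Q$. Thus $A$ is good.

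Finally, let $k$ be any field of characteristic $p$. Lift a $p$-basis of $k$ to elements $b_j\in A$, and let $A'$ be obtained from $A$ by adjoining compatible $p$-power roots of all $b_j$. Then $A'$ is a filtered colimit, with flat transition maps, of finite free local $A$-algebras $A_\alpha$ with maximal ideals $\m A_\alpha$. Hence $A'$ is Noetherian \cite[$0_{\rm III}$, 10.3.1.3]{EGA}. So it is regular of the same dimension as $A$, and its residue field is perfect. By the previous case $A'$ is good.

Let $V$ be smooth over $A$, and let $\gamma\in H^i(V\times\Ab^1,\K_n)\otimes\Q$ vanish on the zero section. Then $\gamma$ vanishes over $A'$, hence over some $A_\alpha$. Taking the trace from $A_\alpha$ to $A$, we see that a positive multiple of $\gamma$ is zero. Thus $\gamma=0$, and $A$ is good.
\end{proof}

\begin{rmk}
The statement is local on $X$. So the same isomorphism holds with $X\times\Ab^1$ replaced by any vector bundle over $X$, or by any torsor under a vector bundle.
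\end{rmk}

\begin{quest}
Does Theorem~\ref{main} hold in the Zariski topology? For a regular scheme over $\Z_{(p)}$, is it enough to invert $p$?
\end{quest}

\section{Counterexamples}

\subsection{Failure of integral homotopy invariance}\label{sec-torsion}

For a commutative ring $R$, the Dennis trace is a ring homomorphism $K_*(R)\to HH_*(R)$. Composing it with the projection $HH_n(R)\to\Omega^n_{R/\Z}$, we get a natural map
$$
\delta:K_n(R)\to\Omega^n_{R/\Z},\qquad\delta\{u_1,\ldots,u_n\}=\pm\,n!\,\frac{du_1}{u_1}\wedge\ldots\wedge\frac{du_n}{u_n},
$$
see \cite{Lod}. We use it to detect classes in $K$-cohomology.

Fix $n\ge4$ and a prime $l\ne p$. For $r\ge1$ put $M=p^r$ and $N=lM$. Let $\Phi(z)$ be the $N$-th cyclotomic polynomial, and put $c(z)=(1-z^N)/\Phi(z)$. Choose a maximal ideal $\mathfrak p\subset\Z[z]$ containing $p$ and $\Phi$, and put
$$
A=\Z[z,x,s_4,\ldots,s_n]_{(\mathfrak p,x)}/(\Phi(z)-s_4x^M).
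$$
The ring $O=A/(x)$ is the localization of $\Z[\zeta_N][s_4,\ldots,s_n]$ at the prime generated by $\mathfrak p$, so it is a discrete valuation ring. Hence $A$ is regular of dimension two. The residue of $z$ is a primitive $l$-th root of unity, so $z$ and $1-z$ are units.

Put $b=c\,s_4x^{M-1}$. Then $1-bx=z^N$. Consider the elements
$$
\theta=\Bigl\{\frac{b-1}{1-x},\frac{1-bx}{1-x}\Bigr\}\in K_2(A),\qquad
\xi=\theta\cdot\{1-z,s_5,\ldots,s_n\}\in K_{n-1}(A).
$$
Up to sign, $\theta$ is the Dennis--Stein symbol of $x$ and $b$, see \cite{DS}. Let $\omega\in\Omega^{n-1}_{A/\Z}$ be the exterior product of the logarithmic differentials of the $n-1$ entries of $\xi$.

\begin{lemma}\label{xi}
The germ of $\xi$ at each non-closed point of $\Spec A$ is zero. If $r>d+2$, then $p^d\omega\ne0$.
\end{lemma}
\begin{proof}
In $A[1/x]$, the units $x(b-1)/(1-x)$ and $(1-bx)/(1-x)$ have sum $1$. The Steinberg relation gives $\theta=-\{x,1-bx\}=-N\{x,z\}$ there. Since $\{z,1-z\}=0$, the class $\xi$ vanishes on $A[1/x]$. The only other non-closed point is the generic point of $\{x=0\}$. Its local ring is essentially smooth over $\Q$, so $\xi$ vanishes there by Quillen's injectivity theorem \cite[\S7, Theorem 5.11]{Q}.

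The module $\Omega^{n-1}_{A/\Z}$ is cyclic, and it is isomorphic to the quotient of $A$ by the partial derivatives of the defining equation. In $O$ we have $c\,\Phi'=-Nz^{N-1}$, so $\Phi'$ divides $M$. Therefore
$$
\Omega^{n-1}_{A/\Z}\cong(O/\Phi')[x]/(x^M).
$$
The product of the logarithmic differentials of the entries of $\theta$ is $dx\wedge db/(1-bx)$, as one checks for indeterminates $x$ and $b$. Hence $\omega$ corresponds to a unit multiple of $c\,x^{M-1}$. Normalize the valuation of $O$ by $v(p)=1$. The formula for the different of a cyclotomic field gives $v(\Phi')=r-\frac1{p-1}$, and so $v(c)=\frac1{p-1}$. If $r>d+2$, then $v(p^dc)<v(\Phi')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torsion}]
By Lemma~\ref{xi}, we can choose $r$ so that $n!\,p^{e+1}\omega\ne0$. If $i=0$, put $X=\Spec A$ and $y=1$. If $i>0$, let $X$ be the complement to the zero section in $\Spec A[y_0,\ldots,y_i]$, and put $y=y_0\cdots y_i$.

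We define a section $\sigma$ of $\K_n$ on the open subset $\{y\ne0\}$ of $X\times\Ab^1$. Where $1+pt/y$ is invertible, it is
$$
\xi\cdot\{1+pt/y\}.
$$
Outside of the fibre over the closed point of $\Spec A$, it is zero. These two open sets cover $\{y\ne0\}$, and the definitions agree on their intersection by Lemma~\ref{xi}. For $i>0$, $\sigma$ is a \v Cech cochain of top degree for the covering by the sets $\{y_j\ne0\}$. So in all cases it defines a class $[\sigma]\in H^i(X\times\Ab^1,\K_n)$, in either topology. This class vanishes at $t=0$. Hence it is enough to show that $p^e[\sigma]\ne0$.

Apply $\delta$, project to the direct summand $\Omega^{n-1}_{A/\Z}\otimes_A\OO\,dt$ of the sheaf of $n$-forms, and put $t=0$ in the coefficient of $dt$. We obtain the class of $\pm\,n!\,p\,\omega\otimes y^{-1}$ in $H^i(X,\Omega^{n-1}_{A/\Z}\otimes_A\OO_X)$. This is the cohomology of a quasicoherent sheaf, so it is the same in both topologies. It is a direct sum of copies of $\Omega^{n-1}_{A/\Z}$ indexed by monomials, and $y^{-1}$ is one of these monomials. Thus the class is not killed by $p^e$.
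\end{proof}

\subsection{Direct images and the projective bundle formula}\label{sec-zariski}

In this section the topology is the Zariski topology, and all $K$-groups and $K$-sheaves are tensored with $\Q$. As in \cite{Fel}, we push forward a constant class from a divisor and identify the result, after base change, with a product with the class of a line bundle. Feld uses a Bott element modulo $3$; we use a Borel class.

Let $M$ be an imaginary quadratic field in which $p$ splits. Write $O=\OO_M\otimes\Z_{(p)}=\Z_{(p)}[\vartheta]$, and let $\iota$ be the conjugation of $O$. Consider the regular schemes
$$
Y=\Spec\Z_{(p)}[x,y,z]/(xy-z^2+p),\qquad Y'=Y\otimes O.
$$
Let $v\in Y$ be the point $x=y=z=p=0$, and let $v_1,v_2\in Y'$ be the two points over it. Put $X=\Spec\OO_{Y,v}$ and $X'=X\otimes O$.

The divisor $\{x=0\}\subset Y'$ is the affine line over the semilocal Dedekind domain $O'=O[z]/(z^2-p)$. The fraction field $M(\sqrt p)$ of $O'$ contains a second imaginary quadratic field $M'$. By Borel's theorem \cite{Bor}, $K_3(M')$ is one-dimensional, conjugation acts on it by $-1$, and the regulator is injective on it. Choose $\beta\ne0$ in $K_3(M')$ and regard it as an element of $K_3(O')=K_3(M(\sqrt p))$. Both $\iota$ and $z\mapsto-z$ take $\beta$ to $-\beta$. Let $\sigma\in K_3(Y')$ be the direct image of $\beta$ from the divisor $\{x=0\}$. Then $\iota\sigma=-\sigma$.

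\begin{lemma}\label{sigma}
\hspace{0cm}
\begin{itemize}
\item[(i)] For each point $w\ne v$ of $Y$, the class $\sigma$ vanishes on $\Spec(\OO_{Y,w}\otimes O)$.
\item[(ii)] If $V_1,V_2\subset Y'$ are open subsets containing $v_1$ and $v_2$, respectively, then $\sigma$ is non-zero in $K_3(V_1\cap V_2)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The class vanishes on $\{x\ne0\}$. On $\{y\ne0\}=\Spec O[z,y^{\pm1}]$, it is the pull-back of the direct image of $\beta$ in $K_3(O[z])$. This direct image is zero, because $K_3(O[z])=K_3(M)$ embeds into $K_3(M(z))$. The only remaining point $w\ne v$ has characteristic zero, and we apply \cite[\S7, Theorem 5.11]{Q}.

(ii) We may assume that $V_j=\{f_j\ne0\}$. Embed $M$ into $\C$ and consider the affine quadric $S=Y'\otimes_O\C$, with equation $xy=(z-\sqrt p)(z+\sqrt p)$. The group $\Pic(S)=H^2(S(\C),\Z)\cong\Z$ is generated by the line $l=\{x=0,\,z=\sqrt p\}$.

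We claim that each irreducible component $\Gamma$ of $\{f_j=0\}\subset S$ has trivial class. Suppose that $\Gamma$ is linearly equivalent to $d\cdot l$. Both $\Gamma$ and the equivalence are defined over a number field containing $M(\sqrt p)$. Let $O''$ be its valuation ring at a prime that lies over the prime of $O$ given by $v_j$. The scheme $Y''=Y\otimes O''$ is normal, and its special fibre is an integral principal divisor. Hence the closures satisfy $\overline\Gamma\sim d\cdot\overline l$. Since $\overline\Gamma$ misses the point $v''$ over $v_j$, the divisor $d\cdot\overline l$ is Cartier at $v''$. But $\overline l$ meets the two-dimensional integral scheme $\{y=0,\,z=-\sqrt p\}\subset Y''$ only at $v''$. By Krull's principal ideal theorem, $d=0$.

Put $S^\circ=\{f_1f_2\ne0\}\subset S$. By the claim, the class $[l]$ remains non-zero in $H^2(S^\circ(\C),\R(1))$. The principal divisor $\{x=0\}\subset S$ is the disjoint union of $l$ and a second line, and $\beta$ takes opposite values $\pm\beta_\C\in K_3(\C)$ on them. So the pull-back of $\sigma$ to $S$ equals $2\beta_\C\cdot[\OO_l]$. Beilinson's regulator \cite{Bei} is multiplicative. In weight three it takes this class to
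$$
2\,{\rm reg}(\beta_\C)\cdot[l]\in H^2(S^\circ(\C),\C)/H^2(S^\circ(\C),\R(3))\subset H^3_{\mathcal D}(S^\circ,\R(3)).
$$
Here ${\rm reg}(\beta_\C)\in\C/\R(2)$ is non-zero by \cite{Bor}, \cite{Bur}. Hence the product is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zariski}]
By Lemma~\ref{sigma}(i), there are sections $\sigma_1,\sigma_2\in H^0(X',\K_3)$ such that $\sigma_j$ has the same germ as $\sigma$ at $v_j$ and has zero germs elsewhere. We claim that
\begin{equation}\label{nodescent}
\sigma_1-\sigma_2\notin\pi^*H^0(X,\K_3).
\end{equation}
Suppose that $\sigma_1-\sigma_2=\pi^*\tau$. As $X$ is local, $\tau$ comes from $K_3$ of an open subset of $Y$ containing $v$. Then $\pi^*\tau=\sigma$ in $K_3(V_1)$ and $\pi^*\tau=-\sigma$ in $K_3(V_2)$ for some open subsets $V_j\ni v_j$. So $2\sigma=0$ on $V_1\cap V_2$, which contradicts Lemma~\ref{sigma}(ii). Since $(1+\iota)\sigma_1=\sigma_1-\sigma_2$, this proves (i).

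For (ii), let $g(t)$ be the minimal polynomial of $\vartheta$, and let $t_1\ne t_2$ be the residues of $\vartheta$ at $v_1$, $v_2$. Using the norm on $K$-groups, put
$$
\alpha={\rm Nm}_{X'/X}(\{t-\vartheta\}\cdot\sigma)\in K_4(\Ab^1_X\setminus\{g=0\}).
$$
Let $\ell\subset\P^1_X$ be the closed fibre, and let $\mathcal N\subset\K_4$ be the subsheaf of sections supported on $\ell$. We regard $\mathcal N$ as a sheaf on $\ell$. By Lemma~\ref{sigma}(i), $\alpha$ is a section of $\mathcal N$ on $\ell\setminus\{t_1,t_2,\infty\}$. This set is the intersection of the two members of the covering $\ell\setminus\{t_1\}$, $\ell\setminus\{t_2,\infty\}$ of $\ell$. So $\alpha$ defines a class in $H^1(\ell,\mathcal N)$. Let $\gamma$ be its image in $H^1(\P^1_X,\K_4)$.

Over $X'$ we have $\pi^*\alpha=\{t-\vartheta\}\cdot\sigma-\{t-\iota\vartheta\}\cdot\sigma$. On the fibre over $v_1$, the function $t-\iota\vartheta$ is invertible outside of $\{t_2,\infty\}$, so the second term is a coboundary. The first term is the product of $\sigma_1$ with the cocycle of the divisor $t=\vartheta$. On the fibre over $v_2$ the roles of $\vartheta$ and $\iota\vartheta$ are exchanged. Hence, for a suitable ordering of the covering,
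$$
\pi^*\gamma=c_1(\OO(1))\cdot(\sigma_1-\sigma_2).
$$
Suppose that the map in (ii) is surjective for $X$ and injective for $X'$. Since $H^1(X,\K_4)=0$, we have $\gamma=c_1(\OO(1))\cdot\tau$ with $\tau\in H^0(X,\K_3)$. Then $\pi^*\tau=\sigma_1-\sigma_2$, which contradicts \eqref{nodescent}.
\end{proof}

\begin{corol}\label{adeles}
For the cover $\pi:X'\to X$ above, there is no morphism $\pi_*:{\mathbf A}(X',\K_3)^\bullet\to{\mathbf A}(X,\K_3)^\bullet$ between the adelic complexes of \cite{Gor} such that $\pi^*\pi_*=1+\iota$ on cohomology. This holds with rational and with integral coefficients.
\end{corol}
\begin{proof}
Global sections of a sheaf embed into the zeroth cohomology of its adelic complex. On the local scheme $X$ this embedding is bijective, because all components of a $0$-cocycle are the images of its component at the closed point. So $\pi_*$, applied to $\sigma_1$ or to an integral lift of a non-zero multiple of it, would contradict \eqref{nodescent}.
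\end{proof}

\end{document}
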